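\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}

\title{A Short Proof for Minimum Cuts in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a minimum cut of a weighted
undirected graph with $n$ vertices and $m$ edges can be found with high
probability in $O(m\log^2 n)$ time. This implies the $O(m\log^3 n)$ theorem of
Karger, whose proof was simplified by Bhardwaj, Molina Lovett, and Sandlund.
The algorithm has $O(\log n)$ rounds, each made of one minimum spanning tree,
one Euler tour, and one sweep over an array. The proof uses no tree-packing
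theorem, no cut sparsification, and no tree decomposition or dynamic tree.
\end{abstract}

\section{Introduction}

A minimum cut of a weighted undirected graph is a partition of its vertices into
two nonempty sides that minimizes the weight of the edges between them.
Karger~\cite{Karger00} proved that one can be found in $O(m\log^3 n)$ time with
high probability.\footnote{That is, with probability at least $1-n^{-d}$, for any
constant $d>0$ fixed in advance.} His algorithm first produces $O(\log n)$
spanning trees, one of which has at most two edges in the minimum cut. It then
searches each tree for the best cut of this kind.

Bhardwaj, Molina Lovett, and Sandlund~\cite{BMS20} shortened the second stage
considerably and worked out the first in detail. The resulting proof still rests
on several substantial results. The first stage needs the Nash-Williams
theorem~\cite{NW61}, Karger's sampling theorem and the cut-counting bound behind
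it~\cite{Karger99}, a search for the sampling rate, and the analysis of an
approximate packing algorithm~\cite{PST95,TK00,Young95}. The second needs
heavy-light decomposition and, to meet the time bound, top trees~\cite{AHLT05}.

In this paper we replace both stages and use none of these tools. For the first
stage, we run greedy tree packing on the input graph itself, with exponentially
distributed increments. One potential function shows that $O(\log n)$ iterations
suffice, and the same run estimates the weight of the minimum cut. For the second
stage, we add random edges to a tree and duplicate tree edges until all degrees
are even. With constant probability an Euler tour of the result crosses the
minimum cut only twice. One side of the cut is then an interval of the tour, and
the best interval is found with prefix sums. We assume only Kruskal's algorithm,
Euler tours, Markov's inequality, and the basic properties of Poisson processes.

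Section~\ref{related} reviews earlier work and the ideas we take from it.
Section~\ref{packing} constructs the trees. Section~\ref{intervals} finds the best
interval of a vertex order, and Section~\ref{two} turns trees into orders and
proves the theorem. Section~\ref{implement} deals with numerical precision, and
Section~\ref{conclude} concludes.

\section{Related Work}
\label{related}

The contraction algorithms of Karger~\cite{Karger93} and of Karger and
Stein~\cite{KS96}, and the algorithm of Stoer and Wagner~\cite{SW97}, have short
proofs but take at least quadratic time on sparse graphs. Within Karger's
near-linear framework, Gawrychowski, Mozes, and Weimann~\cite{GMW20} reached
$O(m\log^2 n)$ time using link-cut trees and a recursion on heavy paths.
Mukhopadhyay and Nanongkai~\cite{MN20} gave another second stage, simplified
in~\cite{GMW21}, based on heavy paths, range searching, and Monge matrices. These
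three papers keep the sampling and packing theorems in the first stage.

Henzinger, Li, Rao, and Wang~\cite{HLRW24} obtained deterministic near-linear
time, and two recent preprints~\cite{GH26,Near26} announce deterministic linear
time. Gholami and Hajiaghayi~\cite{GH26} construct a constant number of circular
orders such that every near-minimum cut is an interval of one of them, and then
scan each order. The plan of finishing with intervals therefore precedes this
paper. Their result is much stronger than ours, and its proof occupies fifteen
sections. We have seen only parts of these two preprints and claim no priority for
any step they may share with ours. Our contribution is a short proof, not a new
time bound.

Several ingredients have known sources. Packing trees by repeated minimum spanning
tree computations, analyzed with an exponential potential, goes back
to~\cite{PST95,TK00,Young95}. The random process in Section~\ref{packing}, where
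Poisson arrivals feed a sequence of Kruskal forests, was studied on complete graphs
by Janson and Sorkin~\cite{JS22}. We analyze it on arbitrary weighted graphs.
Successive forests also form the certificates of Nagamochi and
Ibaraki~\cite{NI92}, and Karger~\cite{Karger98} showed that a random sample of a
matroid contains many disjoint bases. Our bound on the weight between components
is the one behind random contraction~\cite{Karger93}, and the averaging over trees
is from~\cite{Karger00}.

In Section~\ref{two}, correcting the parities of a tree and shortcutting an Euler
tour follows Christofides~\cite{Chr76}. Completing a random edge set to an even
subgraph through a spanning tree is how Pritchard and Thurimella~\cite{PT11}
detect two-edge cuts. Inequality~\eqref{bypass} is a form of the observation
behind the ``interested'' edge pairs of~\cite{MN20}. The data structure in
Section~\ref{intervals} is folklore.

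\section{Packing Spanning Trees with Random Increments}
\label{packing}

Let $G=(V,E)$ have $n\ge2$ vertices and nonnegative real edge weights $w$. In linear
time we delete loops and edges of weight zero, merge parallel edges, and return a
component if the graph is disconnected. So we assume that $G$ is simple and
connected, with positive weights. Write $\delta(S)$ for the set of edges with
exactly one end in $S$, and $w(F)$ for the total weight of an edge set $F$.
Throughout, $C$ is the edge set of one fixed minimum cut and $c=w(C)$.

For now, operations on real numbers and random draws take unit time.
Section~\ref{implement} shows that ordinary arithmetic and random bits are enough.

\begin{definition}[Karger~\cite{Karger00}]
A cut \emph{$2$-respects} a spanning tree if the two have at most two edges in common.
\end{definition}

\begin{algorithm}[H]
\caption{Obtain $k$ Spanning Trees and a Sampling Rate}
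\label{alg:trees}
Each occurrence of $\xi$ is a fresh exponential random variable of mean $1$.
\begin{enumerate}
\item Set $\tau\leftarrow0$, and set $\ell(e)\leftarrow\xi/w(e)$ for each edge $e$.
\item For $i=1,\dots,k$:
  \begin{enumerate}
  \item Let $T_i$ be a minimum spanning tree of $G$ under the costs $\ell$.
  \item For each $e\in T_i$, set $\tau\leftarrow\max(\tau,\ell(e))$ and then
        $\ell(e)\leftarrow\ell(e)+\xi/w(e)$.
  \end{enumerate}
\item Return $T_1,\dots,T_k$ and $s=\tau/k$.
\end{enumerate}
\end{algorithm}

\begin{lemma}
\label{lem:trees}
Algorithm~\ref{alg:trees} takes $O(km\log n)$ time. With probability at least
$1-5n\exp(-k/60)$, the cut $C$ $2$-respects $T_i$ for at least $k/10$ indices $i$,
and $1/2\le sc\le 5/2$.
\end{lemma}

\begin{proof}
The time is that of $k$ runs of Kruskal's algorithm.

\emph{Growing the trees simultaneously.}
Imagine that an infinite sequence of increments is drawn in advance for each edge
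$e$. Its partial sums are the arrival times of a Poisson process of rate $w(e)$.
Call each arrival a \emph{copy} of $e$, and let $W=w(E)$. We use two standard
facts about independent Poisson processes. First, the copies, listed in order of
arrival, are independent samples from the distribution $w(\cdot)/W$, and this list
is independent of the arrival times. Second, the number $N$ of copies of edges of a
fixed set $F$ that arrive by time $t$ is Poisson with mean $t\,w(F)$, so
\begin{equation}
\label{pgf}
\Ex{z^N}=\exp\bigl((z-1)\,t\,w(F)\bigr)\qquad\text{for all } z>0.
\end{equation}

Start with empty forests $F_1,\dots,F_k$ on $V$. Put each arriving copy into the
first forest in which it closes no cycle, and discard it if there is none. Then
$F_i$ runs Kruskal's algorithm on the copies not taken by $F_1,\dots,F_{i-1}$, with
arrival times as costs. Among these copies of an edge $e$, it can accept only the
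earliest. By induction on $i$, that copy's arrival time is the value of $\ell(e)$ at
the start of iteration $i$, and $F_i$ ends as $T_i$. Hence the trees use disjoint
sets of copies, and $\tau$ is the first time at which all $k$ forests are spanning
trees.

\emph{The potential.}
Let $r_i=n-1-|F_i|$ be the number of edges that $F_i$ still lacks, and put
\[
\Phi=\sum_{i=1}^k q^i r_i,\qquad q=\frac45 .
\]
Initially $\Phi<4n$, and $\Phi\ge q^k$ at all times before $\tau$.

Let $E_i$ be the set of edges of $G$ that join different components of $F_i$. Then
$w(E_i)\ge c\,r_i/2$: if $r_i>0$, each of the $r_i+1$ components has weight at least
$c$ leaving it, and each edge leaves at most two components. If the next copy is
of $e$ and enters $F_j$, then $j$ is the least index with $e\in E_j$, and $\Phi$
drops by
\[
q^j=\frac15\sum_{i=j}^{\infty}q^i\;\ge\;\frac15\sum_{i:\,e\in E_i}q^i .
\]
If the copy is discarded, the last sum is empty, so it still bounds the drop from
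below. Given all earlier copies, the expected drop is therefore at least
\[
\frac15\sum_{i=1}^k q^i\,\frac{w(E_i)}{W}\;\ge\;\frac{c}{10W}\,\Phi .
\]
So after $j$ copies, $\Ex{\Phi}\le 4n\,(1-c/(10W))^j$. Averaging over the number of
copies by~\eqref{pgf} with $F=E$, we get $\Ex{\Phi}\le4n\exp(-ct/10)$ at any fixed
time $t$.

\emph{Counting crossings.}
Let $N(t)$ be the number of copies of edges of $C$ that arrive by time $t$. Put
$t_0=k/(2c)$ and $t_1=5k/(2c)$. Apply Markov's inequality to $\Phi$ at time $t_1$,
and then, using~\eqref{pgf}, to $1.12^{N(t_1)}$ and $2^{N(t_0)}$:
\begin{alignat*}{2}
\Pr[\tau>t_1]&\le 4n\exp(-k/4)\,(5/4)^k&&\le4n\exp(-k/60),\\
\Pr[N(t_1)\ge2.8k]&\le\exp(0.3k)\,1.12^{-2.8k}&&\le\exp(-k/60),\\
\Pr[N(t_0)\ge k]&\le\exp(k/2)\,2^{-k}&&\le\exp(-k/60).
\end{alignat*}
(Here $\ln(5/4)<0.224$ and $2.8\ln1.12>0.317$.) The three bounds sum to at most
$5n\exp(-k/60)$. Suppose that none of the three events occurs, and let $g$ be the
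number of indices $i$ with $|T_i\cap C|\le2$. Every spanning tree meets $C$, so
\[
k\;\le\; g+3(k-g)\;\le\;\sum_{i=1}^k|T_i\cap C|\;\le\; N(\tau)\;\le\; N(t_1)\;<\;2.8k .
\]
This gives $g>k/10$. It also gives $N(\tau)\ge k>N(t_0)$, so $t_0<\tau\le t_1$, and
thus $1/2<sc\le5/2$.
\end{proof}

\section{Minimum Cuts that are Intervals of an Order}
\label{intervals}

Before using the trees, we solve the easier problem to which they will be reduced.

\begin{definition}
An \emph{interval} of an order $v_1,\dots,v_n$ of $V$ is a set $\{v_i,\dots,v_j\}$
with $2\le i\le j\le n$.
\end{definition}

An interval is nonempty and omits $v_1$, so it is one side of a cut.

\begin{algorithm}[H]
\caption{Minimum Cuts that are Intervals of $v_1,\dots,v_n$}
\label{alg:interval}
\begin{enumerate}
\item Create an array $a[2..n]$ of blank entries.
\item For $i=n,n-1,\dots,2$:
  \begin{enumerate}
  \item Set $a[i]\leftarrow w(\delta(\{v_i\}))$.
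  \item For each edge $v_iv_j$ with $j>i$, subtract $2w(v_iv_j)$ from $a[j]$.
  \item Find the $j\ge i$ that minimizes $a[i]+\dots+a[j]$. Record $(i,j)$ and this sum.
  \end{enumerate}
\item Return the interval with the least recorded sum.
\end{enumerate}
\end{algorithm}

\begin{lemma}
\label{lem:interval}
Algorithm~\ref{alg:interval} finds an interval $S$ that minimizes $w(\delta(S))$,
together with this weight, in $O(m\log n)$ time.
\end{lemma}

\begin{proof}
Let $S=\{v_i,\dots,v_j\}$. In step 2c of iteration $i$, the sum $a[i]+\dots+a[j]$ is
the total weighted degree of $S$ minus twice the weight of the edges inside $S$.
This equals $w(\delta(S))$.

For the running time, place a fixed balanced binary tree over the array. Each node
stores a pair $(\sigma,\pi)$, where $\sigma$ is the sum of its range and $\pi$ is the
least sum of a prefix of its range that ends at a nonblank entry. A blank leaf stores
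$(0,\infty)$, and a leaf with entry $x$ stores $(x,x)$. A node whose left and right
children store $(\sigma_1,\pi_1)$ and $(\sigma_2,\pi_2)$ stores
\[
\bigl(\sigma_1+\sigma_2,\ \min(\pi_1,\sigma_1+\pi_2)\bigr).
\]
Each of the $O(m)$ changes to the array affects $O(\log n)$ nodes. The minimum in
step 2c is the value $\pi$ at the root, and following the minimizing terms down the
tree locates $j$ in $O(\log n)$ time.
\end{proof}

\section{Minimum Cuts that $2$-Respect a Tree}
\label{two}

Suppose that $C$ contains two edges of a spanning tree $T$. A walk around $T$ uses
each of them twice, so it crosses $C$ four times. We want a tour that uses each only
once. The following algorithm obtains one by offering the tour random edges along
which to return.

\begin{algorithm}[H]
\caption{Obtain a Vertex Order from a Spanning Tree $T$ and a Rate $s$}
\label{alg:order}
\begin{enumerate}
\item Put each edge $e$ of $G$ into a set $R$, independently, with probability
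      $p(e)=\frac12\bigl(1-\exp(-s\,w(e))\bigr)$. Let $H$ be the multigraph $T+R$, in
      which an edge of $T\cap R$ appears twice.
\item Root $T$ anywhere and visit its non-root vertices, children before parents.
      Whenever the visited vertex has odd degree in $H$, add to $H$ another copy of the
      edge to its parent.
\item Find an Euler tour of $H$. Return the vertices in order of first appearance.
\end{enumerate}
\end{algorithm}

\begin{lemma}
\label{lem:order}
Algorithm~\ref{alg:order} returns an order of $V$ in $O(m)$ time. If $C$ $2$-respects
$T$ and $1/2\le sc\le5/2$, then with probability at least $2/25$ one side of $C$ is an
interval of this order.
\end{lemma}

\begin{proof}
Step 2 leaves every non-root vertex with even degree. The root then has even degree
too, because the sum of all degrees is even. As $H$ contains $T$ and has $O(m)$ edges,
it has an Euler tour through all of $V$, which can be found in $O(m)$ time. The tour is
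closed, so $H$ has an even number of edges across every cut.

It suffices to show that, with probability at least $2/25$, at most two edges of $H$
cross $C$. In that case the tour enters the side not containing its starting vertex
only once, and it visits that whole side before leaving.

Let $y=\exp(-sc/2)$, so that $1/5\le y\le4/5$. By the inequality of arithmetic and
geometric means, $1-p(e)\ge\exp(-s\,w(e)/2)$. Hence
\[
\Pr[R\cap C=\emptyset]\ge y .
\]
If $T$ has just one edge in $C$, we are done: when $R\cap C=\emptyset$, only that edge
and its possible duplicate cross $C$.

Otherwise $T\cap C=\{f_1,f_2\}$. Deleting these edges splits $T$ into three parts
$X,Y,Z$, where $f_1$ joins $X$ to $Y$ and $f_2$ joins $Y$ to $Z$. Each part lies on one
side of the cut and adjacent parts lie on opposite sides, so $C=\delta(Y)$. Let $D$ be
the set of edges of $G$ between $X$ and $Z$. Since $C$ is a minimum cut,
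\begin{equation}
\label{bypass}
2c\le w(\delta(X))+w(\delta(Z))=c+2w(D),
\end{equation}
so $w(D)\ge c/2$. Therefore
\[
\Ex{(-1)^{|R\cap D|}}=\prod_{e\in D}\bigl(1-2p(e)\bigr)=\exp(-s\,w(D))\le y,
\]
which means that $|R\cap D|$ is odd with probability at least $(1-y)/2$. The sets $C$ and
$D$ are disjoint. So with probability at least $y(1-y)/2\ge2/25$, the set $R\cap C$ is
empty and $|R\cap D|$ is odd.

In that event, the edges of $H$ leaving $X$ are those of $R\cap D$ and one or two copies
of $f_1$. Their number is even, so there is exactly one copy of $f_1$. The same argument
for $Z$ shows that there is exactly one copy of $f_2$. No other edge of $H$ crosses $C$.
\end{proof}

The three lemmas combine to give the theorem.

\begin{theorem}
\label{main}
For every constant $d>0$, a minimum cut of a weighted undirected graph can be found with
probability at least $1-n^{-d}$ in $O(m\log^2n)$ time, and in particular in
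$O(m\log^3n)$ time.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:trees} with $k=\lceil125(d+4)\ln n\rceil$. For each $i$, run
Algorithm~\ref{alg:order} on $T_i$ and $s$ with fresh randomness, and pass the order to
Algorithm~\ref{alg:interval}. Return the lightest of the $k$ cuts found. The total time
is $O(km\log n)=O(m\log^2n)$.

Condition on any output of Algorithm~\ref{alg:trees} that has the properties in
Lemma~\ref{lem:trees}. By Lemmas~\ref{lem:interval} and~\ref{lem:order}, at least $k/10$
of the rounds each find a cut of weight $c$ with probability at least $2/25$, and they
do so independently. The overall probability of failure is thus at most
\[
5n\exp(-k/60)+(1-2/25)^{k/10}\le6n\exp(-k/125)\le6n^{-d-3}\le n^{-d}.\qedhere
\]
\end{proof}

\section{Implementation}
\label{implement}

As in~\cite{BMS20}, arithmetic on real numbers has unit cost. We check here that the
algorithm does not also need exact logarithms, exponentials, or random reals.

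Let $\eta=n^{-b}$ for a large constant $b$, and couple the exact algorithm with the
following approximate one. Write each $\xi$ as $-\ln U$ with $U$ uniform in $(0,1)$.
Unless $U<\eta$, the first $O(\log n)$ bits of $U$ determine $\xi$ to within $\eta$, and
we use this approximation. We likewise evaluate the formula for $p(e)$ to within $\eta$,
and toss each coin with $O(\log n)$ random bits. Range reduction and Taylor series
compute each approximation in $O(\log n)$ arithmetic operations. There are $O(km)$ draws
and evaluations, so the time remains $O(m\log^2n)$.

Comparing $\ell(e)$ with $\ell(f)$, where $e\ne f$ and $w(e)\le w(f)$, means comparing $A$
with $B\,w(e)/w(f)$. Here $A$ and $B$ are partial sums of at most $k$ of the variables
$\xi$ drawn for $e$ and for $f$. The errors matter only if the two quantities are within
$2k\eta$ of each other. For a fixed pair of partial sums this has probability at most
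$4k\eta$, because $A$ is independent of $B$ and has density at most $1$. There are at most
$(km)^2$ such pairs.

Also, except with probability $m\sqrt\eta$, the first $\xi$ of every edge is at least
$\sqrt\eta$. Then $s$ has relative error at most $k\sqrt\eta$, which changes each $p(e)$
by $O(k\sqrt\eta)$. Altogether, the two runs choose the same trees and the same sets $R$
except with probability $O((km)^3\sqrt\eta)$. The choice of $b$ makes this smaller than
any prescribed inverse polynomial, so Theorem~\ref{main} holds for the approximate
algorithm as well.

\section{Conclusion}
\label{conclude}

We have proved the near-linear bound for minimum cuts from three elementary lemmas.
Random increments let one greedy loop do the work of estimating the cut weight,
sparsifying the graph, and packing trees. Random parities then reduce the search in a
tree to a search in an array. The analysis follows one fixed minimum cut and never takes
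a union bound over cuts.

The running time matches that of~\cite{GMW20} and is slower than the linear bounds
announced in~\cite{GH26,Near26}. Our second stage also does less than those
of~\cite{BMS20,GMW20,Karger00}. It is randomized, and through~\eqref{bypass} it relies on
the target being a global minimum cut, which is all that the theorem requires. We have
not tuned the constants or run experiments.

\end{document}
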